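# State and parameter estimation for controlled nonlinear systems: when the Luenberger equation can be solved

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Luenberger equation of a controlled nonlinear system, with a finite-dimensional dynamic extension driven by the input, is studied. Its solvability, left open by Afri, Andrieu, Bako and Dufour, is characterized for analytic systems. The equation can be solved either for at most countably many eigenvalues or for all but finitely many. The second case occurs if and only if the system can be immersed in a linear system with unknown parameters, fed by a known state-affine system and by an autonomous signal. The solution is then explicit and the least dimension of the extension is determined. In a second step, nonlinear output injections and arbitrary reconstruction maps are allowed, and a linear regression model is shown to remain necessary.

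## I. Introduction

This paper determines the controlled nonlinear systems to which the nonlinear Luenberger design can be applied with a finite-dimensional observer and freely chosen eigenvalues.

The design goes back to [14] for linear systems and to [18], [11] for nonlinear ones. The output is passed through a stable linear filter, the filter state approaches a function $T$ of the plant state, and $T$ is inverted. For autonomous systems, $T$ exists on compact sets without any structural assumption. Observability is only needed to make it injective [3], [7].

To account for an input, Afri, Andrieu, Bako and Dufour [1] let $T$ depend on the state of a dynamic extension $\dot w=g(w,u)$. They solved the resulting equation for linear systems with unknown parameters and obtained an adaptive observer with assignable convergence rate. They stated the case of general controlled nonlinear systems as an open problem [1, Section II-B]. Bernard and Andrieu [5] later proposed two other routes. In one, $T$ depends on the whole past of the input. In the other, the autonomous $T$ is kept and state-dependent terms are added to the filter (see also [19]). Neither says when the past of the input can be summarized by a finite-dimensional state.

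This question is answered here for analytic systems. The equation was known to be solvable for autonomous systems, for state-affine systems and for the systems of [1]. It is shown that every system for which it is solvable for uncountably many eigenvalues can be immersed in a cascade of these three. No observability, no controllability and no regularity of $T$ are assumed.

The cascade is close to the canonical forms used for observers and adaptive observers [13], [4], [15], and to the immersions studied in [8], [10]. In those works the form is prescribed in advance. Here it is deduced from the existence of the observer. The use of Lie brackets to rule out finite-dimensional estimators comes from nonlinear filtering [9], and finite rank criteria come from realization theory [8]. The new ingredient is that the brackets are polynomial in the filter eigenvalue. This forces a nonlinear transfer function to be rational, with poles that are constant along the solutions.

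There are two parts. Section II gives the characterization, the explicit solution and the least dimension of the extension. Section III drops the Luenberger equation and treats exact observers and convergent identifiers directly. The longer proofs are in the appendix.

**Notations:**

- $L_u$ is the Lie derivative along $f(\cdot,u)$, and $\partial_\phi$ is the Lie derivative along a vector field $\phi$. A *first integral* is a function annihilated by every $L_u$.
- A *series* is a formal sum $\sum_{k\le k_0}v_ks^k$. Its degree is the largest $k$ with $v_k\ne0$. Derivatives and evaluations act on each coefficient.
- $\mathbb K$ is the field of series with real coefficients. It contains the polynomials $\mathbb R[s]$ and the rational functions $\mathbb R(s)$.
- Analytic means real analytic.

## II. Existence of a solution to the controlled Luenberger equation

### A. Problem statement

Consider the system
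$$\dot x=f(x,u),\qquad y=h(x,u).\tag{1}$$
The state $x$ is in a connected open set $X\subset\mathbb R^n$, the input $u$ is in a set $U\subset\mathbb R^m$ containing $0$, and $y$ is in $\mathbb R^p$. The maps $f(\cdot,u)$ and $h(\cdot,u)$ are analytic. Unknown parameters are components of $x$ with zero derivative. Inputs are piecewise constant. In this section $p=1$ unless stated otherwise; outputs that are filtered separately can be treated one at a time.

The observer of [1] is
$$\dot z=\Lambda z+\ell y,\qquad \dot w=g(w,u),\qquad \hat x=T^*(z,w),\tag{2}$$
where $T^*(\cdot,w)$ is a left inverse of $T(\cdot,w)$ and
$$\frac{\partial T}{\partial x}f(x,u)+\frac{\partial T}{\partial w}g(w,u)=\Lambda T+\ell\,h(x,u).\tag{3}$$
If $(\Lambda,\ell)$ is controllable, multiplying (3) by a left eigenvector gives, for each eigenvalue $\lambda$ of $\Lambda$, a scalar function $T$ such that
$$\frac{d}{dt}T(x,w)=\lambda T(x,w)+y.\tag{4}$$

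**Definition 1 (Admissible eigenvalue).** A number $\lambda\in\mathbb C$ is admissible if there exist an integer $d$, nonempty open sets $X'\subset X$ and $W\subset\mathbb R^d$, $C^1$ vector fields $g(\cdot,u)$ on $W$, and a function $T:X'\times W\to\mathbb C$ such that (4) holds along every solution in $X'\times W$ with constant input.

This requirement is weak. It is local, $T$ may be discontinuous, all the data may depend on $\lambda$, and $w$ may contain a clock.

Solvability for one particular $\Lambda$ is compatible with arbitrary nonlinearities. For instance, $T=x-w$ with $\dot w=\Lambda w+Bu$ solves (3) for $\dot x=\Lambda x+\ell h(x)+Bu$, whatever $h$ is. As in [3] and [1], the question is whether the eigenvalues can be chosen.

### B. Transfer rank and canonical form

The two notions of this subsection are defined for any $p$. Introduce the series
$$H=\sum_{k\ge0}L_0^kh(\cdot,0)\,s^{-k-1},\qquad G_u=h(\cdot,u)+(L_u-s)H .\tag{5}$$
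Since $(L_0-s)H=-h(\cdot,0)$, one also has $G_u=h(\cdot,u)-h(\cdot,0)+(L_u-L_0)H$.

**Definition 2 (Transfer rank).** Let $\mathcal V$ be the vector space over $\mathbb K$ spanned by the series $L_{u_1}\cdots L_{u_k}G_u$, with $k\ge0$ and $u,u_1,\dots,u_k\in U$. The transfer rank of (1) is $\rho=\dim_{\mathbb K}\mathcal V$.

For an autonomous system, $\rho=0$. For the systems of [1],
$$G_u=C(\theta)(sI-A(\theta))^{-1}B(\theta)u$$
is the usual transfer function multiplied by $u$. It is a first integral, so $\rho=1$ unless it vanishes.

A function $a$ is called *autonomous* if $L_uL_0^ja=L_0^{j+1}a$ for all $u\in U$ and $j\ge0$. The input then appears in none of its time derivatives.

**Definition 3 (Canonical form).** System (1) has a canonical form on an open set $X^\circ\subset X$ if there are an integer $\nu\ge0$, analytic functions $\theta_0,\dots,\theta_\nu$ (in $\mathbb R^p$), $\xi$ (a column vector) and $\eta_1,\dots,\eta_{\nu+1}$ (scalars) on $X^\circ$, and matrices $F(u)$, $B_k(u)$, such that along the solutions
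$$\begin{aligned}
&\dot\theta_0=\dots=\dot\theta_\nu=0,\qquad \dot\xi=F(u)\xi,\\
&\dot\eta_k=\eta_{k+1}-\theta_k^\top y+B_k(u)\xi,\qquad k=1,\dots,\nu,\\
&\theta_0^\top y=\eta_1+B_0(u)\xi,
\end{aligned}\tag{6}$$
where $\theta_0$ vanishes nowhere and $a=\eta_{\nu+1}$ is autonomous. The form is *monic* if $p=1$ and $\theta_0=1$.

The realization used in [1, Section III] is the monic form with $F=0$, $B_0=0$ and $a=0$, in which $\xi$ collects the numerator coefficients. The general monic form allows two more things: these coefficients may follow a known state-affine system, and an autonomous forcing term may be present.

### C. Existence of the mapping $T$

**Theorem 1 (Existence of $T$).** *The following statements are equivalent.*

1. *Uncountably many $\lambda$ are admissible.*
2. *The transfer rank $\rho$ is finite.*
3. *The system has a monic canonical form on the whole of $X$.*
4. *All but finitely many $\lambda$ are admissible.*

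*In that case the $G_u$ are rational in $s$, with a common monic denominator whose coefficients are analytic first integrals.*

The proof is given in Appendix C. In particular, if $\rho=\infty$, equation (3) has no solution for almost all pairs $(\Lambda,\ell)$, whatever the dimensions of $z$ and $w$.

Recall that (1) is strongly accessible if the smallest Lie algebra which contains the fields $f(\cdot,u)-f(\cdot,0)$ and is stable under bracketing with $f(\cdot,0)$ spans $\mathbb R^n$ at some point.

**Corollary 1.** *For a strongly accessible system, the statements of Theorem 1 hold if and only if the functions $L_{u_1}\cdots L_{u_k}h(\cdot,u)$ span a finite-dimensional real space. This is the condition for immersion in a state-affine system [8].*

*Proof.* If this space has finite dimension, it contains all the coefficients of the elements of $\mathcal V$, so $\rho<\infty$. Conversely, take a monic form. The vector fields which annihilate every $L_0^ja$ form a Lie algebra with the two properties above, so $a$ is constant. First integrals are autonomous, so the $\theta_k$ are constant as well. By (6), the span of $1$, the components of $\xi$ and the $\eta_k$ contains every $h(\cdot,u)$ and is stable under every $L_u$. ∎

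For example, $\dot x=-x^3+u$, $y=x$ has at most countably many admissible eigenvalues, because $L_0^kx$ has degree $2k+1$.

### D. Construction of the mapping $T$

Given a canonical form, let $c(x,s)=\sum_{k=0}^\nu\theta_k(x)s^{\nu-k}$. Consider the dynamic extension, with $w$ a row vector,
$$\dot w=\lambda w-wF(u)+\sum_{k=0}^\nu\lambda^{\nu-k}B_k(u).\tag{7}$$

**Proposition 1 (Explicit $T$).** *Assume that (1) has a monic form on $X$. If $T_a(x)$ satisfies $\dot T_a=\lambda T_a+a$ along the solutions, then*
$$T(x,w)=\frac{w\,\xi(x)+T_a(x)-\sum_{k=1}^\nu\lambda^{\nu-k}\eta_k(x)}{c(x,\lambda)}\tag{8}$$
*satisfies (4) wherever $c(x,\lambda)\neq0$. Moreover:*

*(a) on every compact set $\mathcal C\subset X$, a continuous $T_a$ exists for every $\lambda$ with negative real part;*

*(b) on some ball, an analytic $T_a$ exists for every $\lambda\ne0$.*

*Proof.* Let $\Psi$ be the numerator of (8). Equations (6) and (7) give, for any $p$,
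$$\dot\Psi=\lambda\Psi+c(x,\lambda)^\top y.\tag{9}$$
Since $c(x,\lambda)$ is a first integral, (4) follows.

(a) Let $\alpha_j(x,x')=L_0^ja(x)-L_0^ja(x')$. Rings of analytic germs are Noetherian. Hence, near each point of $X\times X$, some $\alpha_N$ is a combination of $\alpha_0,\dots,\alpha_{N-1}$ with analytic coefficients. By differentiation along $(f(x,0),f(x',0))$, so is every later $\alpha_j$, on the same neighborhood. By compactness, there are $N\geq1$ and $\kappa$ with $|\alpha_N|\le\kappa\sum_{j<N}|\alpha_j|$ on $\mathcal C\times\mathcal C$.

So on $\mathcal C$, $L_0^Na$ is a Lipschitz function of $\zeta=(a,\dots,L_0^{N-1}a)$. Extending this function [16] gives a globally Lipschitz $f_a$ such that $\dot\zeta=f_a(\zeta)$ in $\mathcal C$ for every input. Let $Z$ be its flow. As in [3], take
$$T_a(x)=\int_{-\infty}^0e^{-\lambda t}\,\mathrm{sat}\big(Z_1(t,\zeta(x))\big)\,dt,$$
where $\mathrm{sat}$ is continuous, bounded and equal to the identity on $a(\mathcal C)$.

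(b) If $L_0a\equiv0$, take $T_a=-a/\lambda$. Otherwise pick $x_0$ with $L_0a(x_0)\ne0$. Let $A(t,x)=\sum_jt^jL_0^ja(x)/j!$ be the value of $a$ along the flow of $f(\cdot,0)$, so that $L_uA=\partial A/\partial t$. Near $x_0$, the equation $A(\tau,x)=a(x_0)$ defines an analytic $\tau(x)$ with $\tau(x_0)=0$ and $L_u\tau=-1$. An integration by parts shows that $T_a(x)=\int_{\tau(x)}^0e^{-\lambda t}A(t,x)\,dt$ satisfies $L_uT_a=\lambda T_a+a$. ∎

**Remark 1.** Local solutions for uncountably many eigenvalues therefore imply solutions on every compact set $\mathcal C$, for all stable $\lambda$ outside the bounded set of roots of $c(x,\cdot)$, $x\in\mathcal C$. The same spectral restriction appears in [1, Theorem 1].

The transfer rank is exactly the memory needed per eigenvalue.

**Theorem 2 (Dimension of the extension).** *Let $\rho<\infty$, $\Lambda=\mathrm{diag}(\lambda_1,\dots,\lambda_r)$ and $\ell=(1,\dots,1)^\top$. For almost every $(\lambda_1,\dots,\lambda_r)\in\mathbb R^r$, the least dimension of $w$ for which (3) has a solution on some nonempty open set is $r\rho$.*

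The proof is given in Appendix C. In particular, the extension $\dot w=\Lambda w+\ell u$ of [1] is minimal for almost every $\Lambda$.

### E. Two examples

In both examples $U=\mathbb R$.

**Example 1 (No admissible eigenvalue).** The system
$$\dot x_1=-x_1+x_1x_2u,\qquad\dot x_2=0,\qquad y=x_1$$
is a first order bilinear system with an unknown gain. It is shown in Appendix C that no $\lambda$ is admissible.

**Example 2 (Countably many).** On $\{x_1>0\}$, consider
$$\dot x_1=x_1,\qquad\dot x_2=x_1x_2+u,\qquad y=x_2.$$
Every negative integer $\lambda=-k$ is admissible, with
$$T=\sum_{j=1}^km_jx_1^{-j}(x_2-w_j),\quad \dot w_j=(j-k)w_j+u,\quad m_1=1,\quad m_{j+1}=(j-k)m_j .$$
On the other hand, the first integrals are constant, and the coefficient of $s^{-k-1}$ in $G_1$ is a polynomial of degree $k$ in $x_1$. These polynomials satisfy no linear recurrence with constant coefficients, so $\rho=\infty$ by the last claim of Theorem 1. Thus "uncountably many" cannot be replaced by "infinitely many".

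## III. Application to estimation and identification problems

### A. Exact observers

Theorem 1 leaves two possibilities open. The filters could be fed with nonlinear functions of the measurement and the input. The state could also be a function of $(z,w)$ although $z$ is not a function of $(x,w)$. To cover both, let $y=h(x,u)\in\mathbb R^p$ now collect any finite number of injection terms, and consider
$$\dot z_l=\lambda_lz_l+y\quad(l=1,\dots,r),\qquad\dot w=g(w,u),\tag{10}$$
with real $\lambda_l$ and $C^1$ vector fields $g(\cdot,u)$. Let $\varphi$ be a nonconstant analytic function on $X$, for instance a single state coordinate or a single parameter.

**Definition 4 (Exact observer).** A map $T^*$ makes (10) an exact observer of $\varphi$ if there exist a nonempty open set $X'\subset X$, a point $w_0$ with a neighborhood $W$, a time $\tau>0$ and a continuous map $z_0:X'\to\mathbb R^{rp}$ with the following property. Along every solution starting from $(x_0,z_0(x_0),w_0)$, one has $T^*(z(t),w(t))=\varphi(x(t))$ as long as $t<\tau$ and $(x,w)$ stays in $X'\times W$.

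This says that the error remains zero if the output filter is correctly initialized. The observer of [1] is exact, with $z_0=T(\cdot,w_0)$, wherever its injectivity condition holds.

**Theorem 3 (Necessity of the canonical form).** *Assume that, for some $r$, the set of $(\lambda_1,\dots,\lambda_r)\in\mathbb R^r$ for which an exact observer of $\varphi$ exists is not of measure zero. Then (1) has a canonical form on an open dense subset of $X$.*

The proof is given in Appendix D.

**Remark 2.** Conversely, given a canonical form, (9) shows that $e_l=c(x,\lambda_l)^\top z_l-\Psi_l$ satisfies $\dot e_l=\lambda_le_l$, where $\Psi_l$ is the function $\Psi$ associated with $\lambda_l$. When $a=0$, the equations $e_l=0$ are linear in $(\theta,\xi,\eta)$ with known coefficients. This is the regression on which the explicit inverse of [1, Section III-C] is built.

**Example 3 (No injection helps).** Consider $\dot x_1=-x_1+e^{x_2u}$, $\dot x_2=0$, with $U=\mathbb R$ and $x_1$ measured. The parameter $x_2$ is instantaneously observable whenever $u\ne0$. Let $y=\beta(x_1,u)$ be any analytic injection such that no nonzero combination of its components is a function of $u$ alone.

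Suppose that (6) holds on a rectangle. One has $L_u-L_0=(e^{x_2u}-1)\,\partial/\partial x_1$, and the functions $x_2\mapsto e^{x_2u}-1$, $u\neq0$, are linearly independent on every interval. So an analytic function $\psi$ is independent of $x_1$ if, for each fixed $x_1$, the functions $(L_u-L_0)\psi(x_1,\cdot)$ span a finite-dimensional space. By (6), this applies to the $\theta_k$, to $\xi$ and to the $\eta_k$. Then $\theta_0^\top\beta(x_1,u)$ is independent of $x_1$, a contradiction. Hence, for almost all eigenvalues, there is no exact observer.

### B. Asymptotic identification

Exactness cannot simply be removed from Theorem 3, since a known contracting plant is observed by a copy of itself placed in $w$. For the identification of stable plants, simulating finitely many known models turns out to be the only additional possibility.

Consider $\dot\chi=f(\chi,\vartheta,u)$, $y=h(\chi,\vartheta,u)$, with $f$ and $h$ analytic and $\vartheta$ in a connected open set $\Theta\subset\mathbb R^q$, $q\geq1$. The input is $u=u^\circ+v$, where $u^\circ$ is an analytic $t_p$-periodic excitation, for instance a multisine, and $v$ is piecewise constant.

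**Assumption 1.** For each $\vartheta$ and for $v=0$, the plant has a $t_p$-periodic solution whose Floquet multipliers are in the open unit disc. Its value $\bar\chi(\vartheta)$ at $t=0$ is continuous in $\vartheta$.

Let $y_\vartheta$ denote the output of the solution starting from $\bar\chi(\vartheta)$. The filters (10), with $\lambda_l<0$, and a continuous map $T^*$ form a *convergent identifier* if the following two conditions hold.

- The map $g$ is $C^1$, and the extension has an asymptotically stable $t_p$-periodic solution for $v=0$.
- There is $\varepsilon>0$ such that, for all $\vartheta$ and all inputs with $|v|\le\varepsilon$, every bounded solution starting on the periodic regime satisfies $T^*(z(t),w(t))\to\vartheta$.

**Theorem 4 (Necessity of a linear regression).** *Let Assumption 1 hold. Assume that, for some $r$, the set of $(\lambda_1,\dots,\lambda_r)$ for which a convergent identifier exists is not of measure zero. Then there are $M\geq0$ and $\vartheta^1,\dots,\vartheta^M\in\Theta$ with the following property. For each $\vartheta\in\Theta$, there exist $c_0,\dots,c_M\in\mathbb R[s]^p$ with $c_0\ne0$, and a periodic function $a$, such that for every $v$*
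$$c_0\big(\tfrac{d}{dt}\big)^{\!\top}y_\vartheta+\sum_{j=1}^Mc_j\big(\tfrac{d}{dt}\big)^{\!\top}y_{\vartheta^j}=a(t)\tag{11}$$
*in the sense of distributions, as long as the solutions exist.*

The proof is given in Appendix E. The signals $y_{\vartheta^j}$ can be simulated. So, up to a periodic term, (11) is a regression which is linear in the unknown coefficients of the $c_j$.

## IV. Conclusions

For analytic systems, the controlled Luenberger equation with free eigenvalues is solvable exactly when the transfer rank is finite. The system then has the form (6), the solution is (8), and the extension needs $\rho$ states per eigenvalue. Outside this class, and for almost all eigenvalues, the dependence on the past input in [5] has no finite-dimensional realization. The results do not describe the exceptional eigenvalues when $\rho=\infty$, and they do not concern observers whose nonlinear dynamics are driven by the output.

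## Appendix

### A. Several copies of the system under one input

Two classical results are used (see [2, Chapters 5 and 8]).

- *Orbit theorem* [17]. The orbit of a point under a family of analytic vector fields, obtained by following their flows forward and backward, is an immersed analytic submanifold. Its tangent space at each of its points is the value of the Lie algebra generated by the family.
- *Krener's theorem* [12]. Suppose that the Lie algebra generated by finitely many vector fields spans the tangent space of a $k$-dimensional manifold at a point. Then, for every $\epsilon>0$, there is a sequence of $k$ of these fields such that the map from the $k$ flow times to the end point has rank $k$ at some positive times with sum less than $\epsilon$.

For $u\in U$, define
$$\begin{aligned}
\phi_0&=f(\cdot,u)-f(\cdot,0),&\phi_{k+1}&=[f(\cdot,0),\phi_k],\\
P_0&=h(\cdot,u)-h(\cdot,0),&P_{k+1}&=(L_0-s)P_k-\partial_{\phi_k}h(\cdot,0).
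\end{aligned}$$
Each $P_k$ is a polynomial in $s$. With $\hat f_u=(f(x,u),\lambda z+h(x,u))$, a direct computation gives
$$\mathrm{ad}^k_{\hat f_0}(\hat f_u-\hat f_0)=\big(\phi_k(x),P_k(x,\lambda)\big).\tag{12}$$
For a real polynomial $q$ with coefficients $q_k$, let $\phi_{q,u}=\sum q_k\phi_k$ and $P_{q,u}=\sum q_kP_k$. Since $(L_0-s)\partial_{\phi_k}H=\partial_{\phi_{k+1}}H-\partial_{\phi_k}h(\cdot,0)$, induction on $k$ gives
$$q(L_0-s)\,G_u=P_{q,u}+\partial_{\phi_{q,u}}H.\tag{13}$$

Now let $X'\subset X$ be open and $\mathbf x=(x^1,\dots,x^M)\in X'^M$. Write $v(\mathbf x)=(v(x^1),\dots,v(x^M))$ and
$$\mathcal V(\mathbf x)=\{v(\mathbf x):v\in\mathcal V\}\subset\mathbb K^{pM}.$$
The $M$ copies receive the same input, and $L_u$ also denotes the corresponding Lie derivative on $X^M$. Let $O$ be the orbit of $\mathbf x$ in $X'^M$. For $\mathbf x'\in O$, the space
$$Q(\mathbf x',u)=\{q:\phi_{q,u}(\mathbf x')=0\}$$
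has codimension at most $nM$ in the space of real polynomials.

**Lemma 1.** *The polynomial vectors $P_{q,u}(\mathbf x')$, with $\mathbf x'\in O$, $u\in U$ and $q\in Q(\mathbf x',u)$, span $\mathcal V(\mathbf x)$ over $\mathbb K$. This remains true if each $Q(\mathbf x',u)$ is replaced by any of its subspaces of finite codimension.*

*Proof.* It suffices to show that the two families have the same annihilator. Let $c\in\mathbb K^{pM}$ and $\Gamma_u(\mathbf x')=c^\top G_u(\mathbf x')$. This is a series whose coefficients are analytic on $X^M$. The vector $c$ annihilates $\mathcal V(\mathbf x)$ if and only if all iterated Lie derivatives of all the $\Gamma_u$ vanish at $\mathbf x$. By analyticity, this means that all the $\Gamma_u$ vanish on $O$. In that case their Lie derivatives vanish on $O$ too, and by (13) $c$ annihilates the polynomial vectors.

Conversely, let $c$ annihilate the polynomial vectors. Fix $\mathbf x'\in O$ and $u$, and write $\Gamma_u=\sum_{i\le i_0}\gamma_is^i$. By (13), $q(L_0-s)\Gamma_u$ vanishes at $\mathbf x'$ for all $q$ in a subspace of finite codimension. Hence the series $\big((L_0-s)^k\Gamma_u\big)(\mathbf x')$, $k\ge0$, span a finite-dimensional real space, and their degrees are bounded.

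Suppose that $\Gamma_u(\mathbf x')\ne0$. Let $e$ be the largest value of $i-b$ such that $L_0^b\gamma_i(\mathbf x')\ne0$. The coefficient of $s^{k+e}$ in the $k$-th series is
$$(-1)^k\sum_{b=0}^{i_0-e}(-1)^b\binom kb L_0^b\gamma_{e+b}(\mathbf x').$$
The sum is a nonzero polynomial in $k$, so the degrees are unbounded. This contradiction shows that the $\Gamma_u$ vanish on $O$. ∎

Attach to each copy the filters $\dot z^j_l=\lambda_lz^j_l+y^j$, $l=1,\dots,r$, with arbitrary initial values. They may be taken complex, or real if the $\lambda_l$ are real. The next lemma moves the filters without moving the plants.

**Lemma 2.** *Let $\mu=\dim_{\mathbb K}\mathcal V(\mathbf x)$. There is an entire function $\Delta$ on $\mathbb C^r$, not identically zero and with finitely many zeros if $r=1$, with the following property. If $\Delta(\lambda_1,\dots,\lambda_r)\ne0$, there is a finite set $U_0\subset U$ and, for each $\epsilon>0$, a family of inputs indexed by $\alpha$ in an open subset of $\mathbb R^{r\mu}$, such that:*

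- *the inputs take a fixed sequence of values in $U_0$, with durations analytic in $\alpha$ and of sum less than $\epsilon$;*
- *the copies stay in $X'$, and their final state $\mathbf x_f$ does not depend on $\alpha$;*
- *the final filter state $\alpha\mapsto\mathbf z_f(\alpha)$ is an embedding.*

*Proof.* Let $\hat O$ be the orbit of the initial state of the copies and their filters. By the orbit theorem, the projection $\hat O\to O$ is a submersion. Its fibers have the dimension of the real space $\mathcal N$ of vectors $\zeta$ such that $(0,\zeta)$ is tangent to $\hat O$ at the initial state.

Let $\mathbf x'$ be reached from $\mathbf x$ by flows whose signed times add up to $t$, and let $q\in Q(\mathbf x',u)$. By (12), the vector $\big(0,(P_{q,u}(\mathbf x',\lambda_l))_l\big)$ is tangent to $\hat O$ above $\mathbf x'$. The flows multiply a variation of $z_l$ alone by $e^{\lambda_lt}$. Hence $\mathcal N$ contains $(E(\lambda_1),\dots,E(\lambda_r))$, where
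$$E(\lambda)=e^{-\lambda t}P_{q,u}(\mathbf x',\lambda).$$

Choose successively real numbers $\lambda_1^*,\dots,\lambda_r^*$ and, for each $l$, $\mu$ such functions $E$ which vanish at $\lambda_1^*,\dots,\lambda_{l-1}^*$ and have independent values at $\lambda_l^*$. This is possible. Indeed, vanishing imposes finitely many linear conditions on $q$, so Lemma 1 provides $\mu$ polynomial vectors which satisfy them and are independent over $\mathbb K$. Their values are independent at all but finitely many points.

The matrix with the $r\mu$ columns $(E(\lambda_1),\dots,E(\lambda_r))$ is block triangular and of full column rank at $(\lambda_1^*,\dots,\lambda_r^*)$. Let $\Delta$ be a maximal minor which is nonzero there. For $r=1$, it is a polynomial times an exponential. Where $\Delta\ne0$, one has $\dim\mathcal N\ge r\mu$.

Finally, choose a finite set $U_0$ whose vector fields generate the tangent space of $\hat O$ at the initial state. Krener's theorem gives a local diffeomorphism from durations to $\hat O$. Restrict it to the preimage of a small $r\mu$-dimensional analytic submanifold of a fiber. ∎

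**Lemma 3.** *In Lemma 2, let the filters be real and $\mathcal V(\mathbf x)=\mathbb K^{pM}$. Let $\alpha\mapsto w_f(\alpha)\in\mathbb R^d$ be $C^1$, with $d<M$. Then there are $\alpha_0$ and $j$ such that, on the set $\{\alpha:w_f(\alpha)=w_f(\alpha_0)\}$, the final filter state $z_f^j$ of copy $j$ takes every value near $z_f^j(\alpha_0)$.*

*Proof.* Here $\alpha\mapsto\mathbf z_f$ is a local diffeomorphism onto an open subset of $(\mathbb R^{rp})^M$, so $\mathbf z_f$ can be used as a coordinate. Take $\alpha_0$ where $w_f$ has maximal rank. Near $\alpha_0$, the level set of $w_f$ is a manifold of codimension at most $d$. Its tangent space projects onto one of the $M$ factors, since otherwise it would be annihilated by $M$ independent covectors. The projection of the level set on this factor is a submersion at $\alpha_0$. ∎

### B. From finite rank to the canonical form

Let $\mathbb M$ be the field of quotients of analytic functions on $X$, and let $\mathbb I\subset\mathbb M$ be the subfield annihilated by all the $L_u$.

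By Kronecker's theorem (see [6]), a series over a field is rational if and only if the Hankel matrix of its coefficients of negative index has finite rank. This has the following consequence.

**(R)** *Let $v$ be a series whose coefficients belong to a subfield of $\mathbb M$ and are analytic on a ball $\mathcal B$. Then $v$ is rational over this subfield if and only if $v(x)\in\mathbb R(s)$ for every $x\in\mathcal B$.*

Indeed, if all the $v(x)$ are rational, $\mathcal B$ is the union over $k$ of the closed sets on which the Hankel rank is at most $k$. By Baire's theorem, one of them has an interior point. The minors of order $k+1$ then vanish identically. The converse follows by evaluating the minors.

Let $c=\sum_{k=0}^\nu\theta_ks^{\nu-k}\in\mathbb I[s]^p$. Define $\eta_k$ by $c^\top H=\sum_{k\ge1}\eta_ks^{\nu-k}$, and set $\eta_0=0$ and $\theta_k=0$ for $k>\nu$. Then (5) gives
$$c^\top G_u=\sum_{k\ge0}\big(\theta_k^\top h(\cdot,u)+L_u\eta_k-\eta_{k+1}\big)s^{\nu-k}.\tag{14}$$

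**Lemma 4.** *Let $c\in\mathbb I[s]^p$ be nonzero and such that $\mathcal U=c^\top\mathcal V$ has finite dimension over $\mathbb K$. Then the series $N_u=c^\top G_u$ belong to $\mathbb M(s)$ and have a monic least common denominator $\delta\in\mathbb I[s]$. Moreover, (1) has a canonical form on an open dense set, in which the $\theta_k$ are the coefficients of $\delta c$. If these are analytic on $X$, so are all the functions of the form.*

*Proof.* The space $\mathcal U$ is stable under the $L_u$, because the coefficients of $c$ are first integrals. Let $\mu$ be its dimension, and let $\mathcal B$ be a ball on which $c$ is analytic. Evaluations at points of $\mathcal B$ separate $\mathcal U$. So there is $\mathbf x\in\mathcal B^\mu$ such that $v\mapsto v(\mathbf x)$ is a bijection from $\mathcal U$ onto $\mathbb K^\mu$. Let $v_1,\dots,v_\mu$ be the preimage of the canonical basis.

**Step 1: The $v_i$ are rational.** Let $x\in\mathcal B$. By Lemma 1, the values of $\mathcal U$ at the tuple $(\mathbf x,x)$ form a subspace of $\mathbb K^{\mu+1}$ spanned by polynomial vectors. This subspace is the graph of the linear form $(v_1(x),\dots,v_\mu(x))$. Hence $v_i(x)\in\mathbb R(s)$, and (R) gives $v_i\in\mathbb M(s)$.

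Let $\mathcal U_0$ be the span of the $v_i$ over $\mathbb R(s)$. It consists of the $v\in\mathcal U$ for which $v(\mathbf x)$ is rational. Since $L_uv_i\in\mathbb M(s)$, (R) shows that $\mathcal U_0$ is stable under the $L_u$.

**Step 2: The $N_u$ are rational.** Take $q\ne0$ in $Q(\mathbf x,u)$. By (13), $q(L_0-s)N_u$ is polynomial at $\mathbf x$, so it belongs to $\mathcal U_0$. The operator $q(L_0-s)$ raises the degree of a nonzero series by exactly $\deg q$, so it is injective on $\mathcal U$. It is $\mathbb R(s)$-linear and preserves the finite-dimensional space $\mathcal U_0$, so it maps $\mathcal U_0$ onto itself. Therefore $N_u\in\mathcal U_0$.

Moreover, $N_u(\mathbf x)$ is a real-linear function of the finitely many vectors $f(x^j,u)-f(x^j,0)$ and $h(x^j,u)-h(x^j,0)$. So the $N_u$ span a finite-dimensional real space and have a monic least common denominator $\delta\in\mathbb M[s]$.

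**Step 3: The poles are first integrals.** Let $\pi$ be a monic irreducible factor of $\delta$. If $\pi$ divides a nonzero real polynomial, its coefficients are algebraic over $\mathbb R$, and so $L_u\pi=0$.

Otherwise, the elements of $\mathbb R(s)$ have no pole at $\pi$. The order of the pole at $\pi$ is then bounded on $\mathcal U_0$. Let $v\in\mathcal U_0$ have the largest order $e\ge1$. If $L_u\pi\ne0$, then $L_u\pi$ is prime to $\pi$, because its degree is smaller. Then $L_uv\in\mathcal U_0$ has a pole of order $e+1$, a contradiction. Hence $\delta\in\mathbb I[s]$.

**Step 4: The canonical form.** Let $\nu$ be the degree of $\delta c$. The $\delta N_u$ and their iterated Lie derivatives are polynomials in $s$ of degree at most $\nu$, and they belong to $\delta\,\mathcal U$. Evaluation at $\mu$ suitable points is injective on $\delta\,\mathcal U$. So these polynomials span a real space of dimension at most $\mu(\nu+1)$. Their coefficients therefore span a finite-dimensional real space of functions, which is stable under the $L_u$. Let $\xi$ be a basis of it, so that $L_u\xi=F(u)\xi$.

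Apply (14) to $\delta c$. For $k\le\nu$, the coefficient of $s^{\nu-k}$ has the form $B_k(u)\xi$, which gives (6). For $k>\nu$ it vanishes, so $L_u\eta_k=\eta_{k+1}$ for all $u$, and $\eta_{\nu+1}$ is autonomous. All these functions are analytic wherever the $\theta_k$ are. This is the case, with $\theta_0\neq0$, on an open dense set. ∎

### C. Proofs of Theorems 1 and 2

**A lower bound.** Let $X'$ be a ball and $\mu\le\rho$ an integer. Evaluations in $X'$ separate $\mathcal V$, so there is $\mathbf x\in X'^\mu$ with $\dim\mathcal V(\mathbf x)=\mu$. Let $\Delta$ be given by Lemma 2.

Suppose that $\Delta(\lambda_1,\dots,\lambda_r)\ne0$ and that $T_1,\dots,T_r$ solve (4) for these eigenvalues on $X'\times W$, with a common extension of dimension $d$. Fix $w_0\in W$ and initialize the filters at $z_l^j=T_l(x^j,w_0)$. Apply the inputs of Lemma 2, with $\epsilon$ so small that $w$ stays in $W$. Then
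$$\mathbf z_f(\alpha)=\big(T_l(x_f^j,w_f(\alpha))\big)_{j,l}.$$
Since $\mathbf x_f$ is constant and $\mathbf z_f$ is injective, the $C^1$ map $w_f$ is injective on an open subset of $\mathbb R^{r\mu}$. Hence
$$d\ge r\mu.\tag{15}$$

**1) implies 2).** Let $\rho=\infty$. Fix $d$ and a ball $X'$ with rational center and radius. By (15) with $r=1$ and $\mu=d+1$, only finitely many $\lambda$ admit a solution on $X'$ with an extension of dimension $d$. There are countably many pairs $(d,X')$, so the admissible set is countable.

**2) implies 3).** Apply Lemma 4 with $c=1$. It remains to show that $\delta$ has analytic coefficients, which is Fatou's classical argument (see [6]).

Let $\mathcal O$ be the ring of analytic germs at a point of $X$. It is a Noetherian unique factorization domain. Choose $G_{u_1},\dots,G_{u_e}$ spanning the $G_u$ over $\mathbb R$. Let $\gamma$ be the sequence in $\mathcal O^e$ of their coefficients of negative index, and let $\sigma$ be the shift. Then $\delta$ is the monic polynomial of least degree with $\delta(\sigma)\gamma=0$. This holds over $\mathbb M$, and hence over the fraction field of $\mathcal O$.

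Each sequence in the $\mathcal O$-module generated by the $\sigma^k\gamma$ is determined by its first $\nu$ terms. This module thus embeds in $\mathcal O^{e\nu}$ and is finitely generated. So some monic polynomial in $\mathcal O[s]$ annihilates $\gamma$. Since $\delta$ divides it, Gauss's lemma gives $\delta\in\mathcal O[s]$. This also proves the last claim of Theorem 1.

**3) implies 4).** Let $x_0$ be the center of the ball in Proposition 1(b). Every $\lambda\ne0$ with $c(x_0,\lambda)\ne0$ is admissible. Since 4) clearly implies 1), Theorem 1 is proved. ∎

**Proof of Theorem 2.** The real zeros of each $\Delta$ have measure zero. So (15), with $\mu=\rho$ and countably many balls, gives $d\ge r\rho$ for almost all eigenvalues.

Conversely, let $\lambda$ be real, nonzero and not a root of $\delta(x_0,\cdot)$. Any $\rho+1$ of the polynomials $L_{u_1}\cdots L_{u_k}(\delta G_u)$ are dependent over $\mathbb K$. The determinant of their values at any $\rho+1$ points is thus the zero polynomial, and it vanishes at $s=\lambda$. So the functions obtained by setting $s=\lambda$ span a real space of dimension at most $\rho$.

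This space is stable under the $L_u$ and contains $\sum_k\lambda^{\nu-k}B_k(u)\xi$. A basis of it can therefore replace $\xi$ in (7) and (8), which gives an extension of dimension at most $\rho$ for each eigenvalue. ∎

**Proof for Example 1.** For $u=1$, one finds $\phi_1=0$ and $P_1=-x_1x_2$. In any ball, choose $M$ points with nonzero coordinates and distinct $x_2^j$. Along the solution with $u=1$, the vector $P_1(\mathbf x(t))$ has entries $-x_1^jx_2^je^{(x_2^j-1)t}$. These vectors do not depend on $s$, and they span $\mathbb R^M$ as $t$ varies in a small interval. So for $r=1$, the minor $\Delta$ in Lemma 2 can be chosen without zeros. By (15), $d\ge M$ for every $\lambda$ and every $M$. ∎

### D. Proof of Theorem 3

Let $\mathbb F$ be the field of series with coefficients in $\mathbb M$. Among the $\mathbb K$-subspaces of finite codimension in $\mathcal V$, choose $\mathcal V'$ whose $\mathbb F$-span $\mathcal S\subset\mathbb F^p$ has the least dimension. The $\mathbb F$-span of any subspace of finite codimension then contains $\mathcal S$, as is seen by intersecting that subspace with $\mathcal V'$.

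**Step 1: $\mathcal S\ne\mathbb F^p$.** Suppose that $\mathcal S=\mathbb F^p$. Then every ball contains, for every $M$, a tuple with $\mathcal V(\mathbf x)=\mathbb K^{pM}$. Indeed, given such a tuple, the elements of $\mathcal V$ which vanish on it form a subspace of finite codimension. This subspace contains $p$ vectors with nonzero determinant. Any point of the ball where the determinant is nonzero can be added to the tuple.

Fix such a tuple for each $M$ and each rational ball. By assumption, there is an exact observer whose eigenvalues are outside the zero sets of all the corresponding functions $\Delta$. Take a rational ball in its set $X'$, and $M=d+1$, where $d$ is the dimension of $w$. Start copy $j$ from $(x^j,z_0(x^j))$ and the extension from $w_0$, and apply Lemma 3 with $\epsilon$ small. By exactness,
$$T^*(z,w_f(\alpha_0))=\varphi(x_f^j)\qquad\text{for all $z$ near $z_f^j(\alpha_0)$.}$$

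Now keep the input $\alpha_0$ and move the initial state $x_0$ near $x^j$, with the filter starting from $z_0(x_0)$. The final value of $w$ is unchanged. The final value of $z$ stays near $z_f^j(\alpha_0)$. The final value of $x$ covers a neighborhood of $x_f^j$. By exactness, $\varphi$ is constant on this neighborhood, a contradiction.

**Step 2: $\mathcal S$ is defined by first integrals.** For each $u$, the subspace $\{v\in\mathcal V':L_uv\in\mathcal V'\}$ has finite codimension, so it spans $\mathcal S$. By the Leibniz rule, $L_u\mathcal S\subset\mathcal S$.

After permuting coordinates, $\mathcal S$ is the graph of a matrix $R$ over $\mathbb F$, that is, the range of $\begin{bmatrix}I\\R\end{bmatrix}$. Applying $L_u$ to these columns gives $L_uR=0$. Let $C=[-R\ \ I]$, with $C=I$ if $\mathcal S=0$. Since $C\mathcal V'=0$, the space $C\mathcal V$ has finite dimension over $\mathbb K$.

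**Step 3: $R$ is rational.** By Cramer's rule, the coefficients of $R$ are analytic on a common ball. Choose a tuple $\mathbf x$ in this ball such that evaluation at $\mathbf x$ is injective on $C\mathcal V$. The space $\mathcal V''=\{v\in\mathcal V:v(\mathbf x)=0\}$ is then contained in $\mathcal S$. It has finite codimension, so it spans $\mathcal S$.

Hence, for all $x$ in a smaller ball, the graph of $R(x)$ equals
$$\{v(x):v\in\mathcal V''\}=\{\kappa\in\mathbb K^p:(0,\kappa)\in\mathcal V(\mathbf x,x)\}.$$
By Lemma 1, this space is defined by linear equations over $\mathbb R(s)$. So $R(x)$ is rational, and by (R) the entries of $R$ are in $\mathbb I(s)$. Let $c^\top$ be a row of $C$ multiplied by a common denominator. Lemma 4 gives the result. ∎

### E. Proof of Theorem 4

Write the plant as (1), with state $x=(t,\chi,\vartheta)$ and input $v$. To a tuple of parameters, associate the tuple $\mathbf x$ of the points $(0,\bar\chi(\vartheta^j),\vartheta^j)$. Call the tuple *free* if $\mathcal V(\mathbf x)=\mathbb K^{pM}$. By analyticity in the input values, $\mathcal V(\mathbf x)$ is the same for $U=\mathbb R^m$ and for any ball centered at $0$.

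**Step 1: Free tuples have bounded length.** Suppose not, and fix a free tuple of each length. There is a convergent identifier whose eigenvalues are outside the zero sets of the functions $\Delta$ associated with these tuples and with the input balls of radius $1/k$, $k\geq1$. Take $1/k\le\varepsilon$ and $M=d+1$.

Call a *pulse* an input $v$ with $|v|\le1/k$ supported in $[0,t_f]$, where $t_f<t_p$. Apply it from the periodic regime of $\vartheta$, and suppose that the state at time $t_p$ is in the basin of attraction of that regime. Then the values of $z$ and $w$ at $t_f$ satisfy
$$T^*(z_f,w_f)=\vartheta.\tag{16}$$
To see this, repeat the pulse at multiples of $t_p$, with rests so long that the states at the starts of the pulses tend to the periodic regime. The solution is bounded, and the values of $(z,w)$ at the ends of the pulses tend to $(z_f,w_f)$. Convergence and the continuity of $T^*$ give (16).

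For small $\epsilon$, the inputs of Lemma 2 satisfy the basin condition for $\vartheta^1,\dots,\vartheta^M$. By Lemma 3 and (16), $T^*(\cdot,w_f(\alpha_0))$ is equal to $\vartheta^j$ near $z_f^j(\alpha_0)$.

Keep the pulse $\alpha_0$ and take $\vartheta\ne\vartheta^j$ close to $\vartheta^j$. By Assumption 1, the basin condition still holds and $z_f$ is close to $z_f^j(\alpha_0)$, while $w_f$ is unchanged. This contradicts (16).

**Step 2: The regression.** Let $(\vartheta^1,\dots,\vartheta^M)$ be a free tuple of maximal length, possibly empty. For any $\vartheta$, the tuple $\mathbf x$ associated with $(\vartheta,\vartheta^1,\dots,\vartheta^M)$ is not free. By Lemma 1, $\mathcal V(\mathbf x)$ has a nonzero polynomial annihilator $c=(c_0,\dots,c_M)$. One has $c_0\ne0$, because $(\vartheta^1,\dots,\vartheta^M)$ is free.

As in the proof of Lemma 1, every $c^\top G_v$ vanishes on the orbit of $\mathbf x$. Apply (14) to the system formed by the $M+1$ copies, with stacked output $\mathbf y$. Along every solution from $\mathbf x$,
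$$\dot\eta_k=\eta_{k+1}-\theta_k^\top\mathbf y\quad(0\le k\le\nu),\qquad\dot\eta_k=\eta_{k+1}\quad(k>\nu).$$
So $a(t)=\eta_{\nu+1}(\mathbf x(t))$ is $C^\infty$. It is analytic on each closed interval on which $v$ is constant, and hence it is analytic. Its derivatives at $0$ do not depend on $v$. It therefore coincides with the periodic function obtained for $v=0$. Eliminating $\eta_1,\dots,\eta_\nu$ gives (11). ∎

## References

[1] C. Afri, V. Andrieu, L. Bako, and P. Dufour. State and parameter estimation: a nonlinear Luenberger observer approach. *IEEE Transactions on Automatic Control*, 62(2), 2017. Long version: arXiv:1511.07687.

[2] A. A. Agrachev and Yu. L. Sachkov. *Control Theory from the Geometric Viewpoint*. Springer, 2004.

[3] V. Andrieu and L. Praly. On the existence of a Kazantzis–Kravaris/Luenberger observer. *SIAM Journal on Control and Optimization*, 45(2):432–456, 2006.

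[4] G. Bastin and M. R. Gevers. Stable adaptive observers for nonlinear time-varying systems. *IEEE Transactions on Automatic Control*, 33(7):650–658, 1988.

[5] P. Bernard and V. Andrieu. Luenberger observers for nonautonomous nonlinear systems. *IEEE Transactions on Automatic Control*, 64(1):270–281, 2019.

[6] J. Berstel and C. Reutenauer. *Noncommutative Rational Series with Applications*. Cambridge University Press, 2011.

[7] L. Brivadis, V. Andrieu, P. Bernard, and U. Serres. Further remarks on KKL observers. *Systems & Control Letters*, 172, 2023.

[8] M. Fliess and I. Kupka. A finiteness criterion for nonlinear input-output differential systems. *SIAM Journal on Control and Optimization*, 21(5):721–728, 1983.

[9] M. Hazewinkel, S. I. Marcus, and H. J. Sussmann. Nonexistence of finite-dimensional filters for conditional statistics of the cubic sensor problem. *Systems & Control Letters*, 3(6):331–340, 1983.

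[10] P. Jouan. Immersion of nonlinear systems into linear systems modulo output injection. *SIAM Journal on Control and Optimization*, 41(6):1756–1778, 2003.

[11] N. Kazantzis and C. Kravaris. Nonlinear observer design using Lyapunov's auxiliary theorem. *Systems & Control Letters*, 34:241–247, 1998.

[12] A. J. Krener. A generalization of Chow's theorem and the bang-bang theorem to nonlinear control problems. *SIAM Journal on Control*, 12:43–52, 1974.

[13] A. J. Krener and A. Isidori. Linearization by output injection and nonlinear observers. *Systems & Control Letters*, 3(1):47–52, 1983.

[14] D. Luenberger. Observing the state of a linear system. *IEEE Transactions on Military Electronics*, 8:74–80, 1964.

[15] R. Marino and P. Tomei. Adaptive observers with arbitrary exponential rate of convergence for nonlinear systems. *IEEE Transactions on Automatic Control*, 40(7):1300–1304, 1995.

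[16] E. J. McShane. Extension of range of functions. *Bulletin of the American Mathematical Society*, 40(12):837–842, 1934.

[17] T. Nagano. Linear differential systems with singularities and an application to transitive Lie algebras. *Journal of the Mathematical Society of Japan*, 18:398–404, 1966.

[18] A. N. Shoshitaishvili. Singularities for projections of integral manifolds with applications to control and observation problems. In *Theory of Singularities and its Applications*, 1990.

[19] M. Woelk, J. Morris, and W. Tang. Neural Luenberger state observer for nonautonomous nonlinear systems. arXiv:2602.24252, 2026.
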